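\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\im}{\operatorname{Im}}

\title{Global existence, blow-up, and isospectral tori\\ for periodic BKM systems}
\author{Claude}
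\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic Cauchy problem for the Bolsinov--Konyaev--Matveev systems, a family of multicomponent integrable PDEs that contains the KdV, Camassa--Holm, Kaup--Boussinesq and Ito equations. We allow any number of components and non-degenerate smooth data of any size, and we assume a condition on the parameters without which the linearized problem is ill posed. We prove local well-posedness and determine exactly which solutions are global. A solution is global if and only if all non-real Dirichlet eigenvalues of the associated Hill equation are independent of the base point. Global solutions are bounded with all their derivatives. The interior of the set of global data is a union of tori on which all the flows are linear, so these solutions are almost periodic in time.
\end{abstract}

\section{Introduction}
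The BKM systems of Bolsinov, Konyaev and Matveev \cite{BKM1} are integrable PDEs with an arbitrary number of components. Special solutions come from finite dimensional St\"ackel systems \cite{BKM2} and, through the $Q$-transform of Konyaev and Topalov \cite{KT}, from a Hamiltonian system on the Hardy space. The solutions in \cite{KT} are local in space and time, and global existence for real data is left open there. In this paper we construct the solutions with general smooth data on the circle $\T=\R/\Z$ and decide which of them are global.

Fix $n\ge1$ and a non-zero real polynomial $m(z)=m_nz^n+\dots+m_0$. The unknown is a real monic polynomial $\sigma=z^n+\sigma_1z^{n-1}+\dots+\sigma_n$ whose coefficients are smooth functions of $x\in\T$ and $t$. The BKM system with parameter $\nu\in\R\cup\{\infty\}$ is
\begin{equation}\label{eq:BKM}
\sigma_t=\tfrac12\,m\,V_{xxx}+2\sigma V_x+\sigma_xV,
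\end{equation}
where $V$ is given in terms of a smooth real function $g(x,t)$, periodic in $x$, by
\begin{equation}\label{eq:V}
\begin{aligned}
&V=\frac{g}{z-\nu},\quad g>0,\quad
\big|m(\nu)\big(gg_{xx}-\tfrac12g_x^2\big)+2\sigma(\nu)g^2\big|=2
&&\text{if }\nu\in\R,\\
&V=z+g,\quad \tfrac12m_ng_{xx}+2g+\sigma_1=0&&\text{if }\nu=\infty.
\end{aligned}
\end{equation}
These are the systems of types I--IV in \cite{BKM2}, written for the characteristic polynomial $\sigma$ of the Nijenhuis operator. Our $m$ is twice the one used there.

Let $\cA$ be the set of zeros of $m$ on the Riemann sphere, where $\infty$ has multiplicity $n-\deg m$. We assume throughout:
\begin{itemize}
\item[(H)] The points of $\cA$ lie on $\R\cup\{\infty\}$ and have multiplicity at most two. If $m_n\ne0$, then $1/m_n\ne(\pi k)^2$ for all $k\in\Z$.
\end{itemize}
If the first condition fails, the linearization of \eqref{eq:BKM} at a generic constant state is ill posed (Remark \ref{rem:H}). The second condition makes the constraint for $\nu=\infty$ uniquely solvable.

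\medskip
\noindent{\em The Dirichlet spectrum.}
Put $q:=\sigma/m$ and consider Hill's equation
\begin{equation}\label{eq:Hill}
\psi_{xx}+q(x,z)\,\psi=0,\qquad z\in\C\setminus\cA .
\end{equation}
Let $\Delta(z)$ be the trace of its monodromy matrix. Let $s(x,z)$ be the value at $x+1$ of the solution with $\psi(x)=0$, $\psi_x(x)=1$. The zeros of $s(x,\cdot)$ are the {\em Dirichlet eigenvalues} at the base point $x$. An eigenvalue $z$ is {\em fixed} if $s(x,z)=0$ for all $x$.

For $a\in\cA$ of multiplicity $r$, let $\rho_a(x)$ be the leading coefficient of $q$ at $a$, that is, the limit of $(z-a)^rq$, or of $z^{-r}q$ if $a=\infty$. We call $\sigma$ {\em admissible} if each $\rho_a$ has no zeros and is positive when $r=2$. If $\nu\in\R\setminus\cA$, we also require that $\Delta(\nu)^2\ne4$ and that $s(\cdot,\nu)$ has no zeros, so that \eqref{eq:V} has a unique solution $g$. The admissible data form an open set $\cR\subseteq C^\infty(\T,\R^n)$.

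\begin{Theorem}\label{th:main}
Take $\sigma^0\in\cR$. Then we have:
\begin{itemize}
\item[(i)] The system \eqref{eq:BKM}, \eqref{eq:V} has a unique maximal smooth solution on $\T\times I$ with initial data $\sigma^0$, where $I\ni0$ is an open interval. The solution stays in $\cR$ and, on compact subintervals of $I$, depends continuously on $\sigma^0$ in the $C^\infty$ topology.
\item[(ii)] If every non-real Dirichlet eigenvalue of $\sigma^0$ is fixed, then $I=\R$, and the solution and each of its derivatives are bounded on $\T\times\R$.
\item[(iii)] If $\sigma^0$ has a non-real Dirichlet eigenvalue that is not fixed, then $I\ne\R$.
\end{itemize}
\end{Theorem}

\noindent The criterion does not involve $\nu$, so the dispersive and the nonlocal members of the family have the same global data. It also shows that no solution defined for all $t\in\R$ has growing Sobolev norms.

\medskip
\noindent{\em Isospectral tori.}
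Let $\cG\subseteq\cR$ be the set of data with $I=\R$. Let $\cM\subseteq\cR$ be the set of data whose Dirichlet eigenvalues are real and simple at every base point.

\begin{Theorem}\label{th:tori}
\begin{itemize}
\item[(i)] The set $\cM$ is the interior of $\cG$.
\item[(ii)] For $\sigma^0\in\cM$, the connected component of $\sigma^0$ in the set of admissible data with the same function $\Delta$ is homeomorphic to a torus $(\R/2\pi\Z)^K$, with $K$ at most countable. The homeomorphism does not depend on $\nu$. It transforms the translations in $x$ and the flow of \eqref{eq:BKM} into linear flows. In particular, the solution is an almost periodic function of $t$ with values in $C^\infty(\T,\R^n)$.
\end{itemize}
\end{Theorem}

\noindent Section \ref{sec:examples} gives a pointwise sufficient condition for $\sigma^0\in\cM$. It covers, for example, all positive data of the Ito and Camassa--Holm systems with any number of components. There we also find an exact threshold between almost periodicity and blow-up near a family of constant states.

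\medskip
\noindent{\em The method.}
The function $s(x,\cdot)$ has infinitely many zeros, which accumulate at each point of $\cA$. All but finitely many are real and move in very short gaps. We describe these by angles and the others by a polynomial. This gives two commuting smooth vector fields on a Banach manifold, and a $Q$-transform maps their joint flow to the solution of \eqref{eq:BKM}. If the moving zeros are real, they stay real and the flow is complete. A non-real zero solves an elliptic equation in $(x,t)$. Integrating a suitable one-form along the non-real zeros then gives a function $\Phi(t)$ with $\Phi'\le-c\,\Phi^2$, which forces blow-up.

\medskip
Let us discuss earlier work. For KdV, Theorem \ref{th:tori} (ii) is due to McKean and Trubowitz \cite{MT}. The Camassa--Holm equation on the circle was integrated by Constantin and McKean \cite{CM}. For the two-component Kaup--Boussinesq system see \cite{Sm,CY} on periodic solutions and \cite{KS} on the Cauchy problem. Potentials depending on the spectral parameter as in \eqref{eq:Hill} appear in \cite{AF,KM}. For general BKM systems we are aware only of the constructions in \cite{BKM2,KT} and of the approximation of jets in \cite{QS}; the survey \cite{BKM3} leaves well-posedness aside.

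Several of our tools are classical. The equations for the zeros are Dubrovin's \cite{Du}. They were treated as an ODE on an infinite torus by Craig \cite{Cr} and in \cite{BDGL}. The polynomial variables go back to Jacobi and Mumford \cite{Mu}, and the commutation identity in Section \ref{sec:flows} is that of weakly nonlinear hydrodynamic systems \cite{Fe}. The computations in Section \ref{sec:Q} follow the pattern of \cite{BKM2,KT}. Bialy and Mironov \cite{BM} used the ellipticity of complex Riemann invariants, through the maximum principle, for doubly periodic solutions of quasilinear systems. Our blow-up argument starts from the same ellipticity and uses Ahlfors' length--area method instead.

We work with smooth data and do not seek optimal regularity. We do not treat data for which some $\rho_a$ vanishes, or is negative at a double zero of $m$. In particular, the wave breaking studied by McKean \cite{McK}, which is caused by a change of sign of $\rho_a$, is a different phenomenon from the one in Theorem \ref{th:main} (iii).

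\section{Hill's equation and its gaps}\label{sec:Hill}
In this Section we locate the zeros of $s$ and factor it. Set
\[
\cD y:=\tfrac12y_{xxx}+2qy_x+q_xy,\qquad \cE[y]:=yy_{xx}-\tfrac12y_x^2+2qy^2 .
\]
Then $\cE[y]_x=2y\,\cD y$, and \eqref{eq:BKM} reads $q_t=\cD V$.

\begin{Lemma}\label{lem:identities}
\begin{itemize}
\item[(i)] We have $\cD s=0$ and $\cE[s]=2-\frac12\Delta^2$. In particular,
\begin{equation}\label{eq:sx}
s_x^2=\Delta^2-4\quad\text{at the zeros of }s .
\end{equation}
If $\Delta(z)^2\ne4$, every periodic solution of $\cD y=0$ is a multiple of $s(\cdot,z)$.
\item[(ii)] A smooth solution of \eqref{eq:BKM}, \eqref{eq:V} with data in $\cR$ stays in $\cR$, and $g$ is determined by $\sigma$. Moreover, $\Delta$ is independent of $t$, and
\begin{equation}\label{eq:st}
s_t=Vs_x-V_xs,\qquad z\ne\nu .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:identities}]
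Let $M$ be the monodromy matrix over $[x,x+1]$, acting on $(\psi,\psi_x)$, so that $s=M_{12}$. Put
\[
\mathcal U=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}-V_x/2&V\\-V_{xx}/2-qV&V_x/2\end{pmatrix}.
\]
The equation $M_x=[\mathcal U,M]$ gives
\begin{equation}\label{eq:entries}
s_x=M_{22}-M_{11},\qquad s_{xx}=-2M_{21}-2qs,\qquad (M_{21})_x=qs_x .
\end{equation}
Together with $\det M=1$ this yields the two identities in (i). If $\Delta^2\ne4$, the solutions of $\cD y=0$ are spanned by the products of two Floquet solutions $\psi_\pm$, and only the multiples of $\psi_+\psi_-$ are periodic. Also $s\not\equiv0$, because $\cE[s]\ne0$.

The equation $q_t=\cD V$ is equivalent to $\mathcal U_t-\mathcal V_x+[\mathcal U,\mathcal V]=0$. Hence $M_t=[\mathcal V,M]$, which gives $\Delta_t=0$ and \eqref{eq:st}. For finite $a\in\cA\setminus\{\nu\}$, the function $\sigma(a)$ solves the linear transport equation $\sigma_t=V\sigma_x+2V_x\sigma$, so it does not acquire zeros. If $\nu\in\cA$ is finite, then $|\sigma(\nu)|g^2=1$. If $\nu\in\R\setminus\cA$, differentiation of \eqref{eq:V} gives $\cD g=0$ at $z=\nu$. Thus $g=c\,s(\cdot,\nu)$, where $|c|$ is determined by $\Delta(\nu)$, and $s(\cdot,\nu)$ has no zeros. For $\nu=\infty$, $g$ is determined by (H).
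\end{proof}

\noindent{\em The gaps.}
Near a point $a\in\cA$ of multiplicity $r$ we write $z=a\pm\kappa^{-2/r}$, or $z=\pm\kappa^{2/r}$ if $a=\infty$. The sign is chosen so that $q=\kappa^2\big(|\rho_a|+O(1/\kappa)\big)$.

\begin{Lemma}\label{lem:WKB}
Put $\ell=\int_0^1|\rho_a|^{1/2}dx$. There are a real number $\ell_0$, depending continuously on $\sigma\in\cR$, and an integer $j_0$ such that the following holds with $\vartheta:=\ell\kappa+\ell_0$ and $\cB_j:=\{|\vartheta-\pi j|<\pi/4\}$.
\begin{itemize}
\item[(i)] As $\kappa\to\infty$ outside the sets $\cB_j$,
\[
\kappa s=(1+o(1))\,|\rho_a|^{-1/2}\sin\vartheta,\qquad 4-\Delta^2=(4+o(1))\sin^2\vartheta .
\]
Neither function vanishes outside the $\cB_j$ when $|\vartheta|\ge\pi(j_0+\frac12)$.
\item[(ii)] For $|j|>j_0$, the set $\cB_j$ contains exactly one zero of $s(x,\cdot)$ and exactly two zeros of $\Delta^2-4$, counted with multiplicity. They are real, and the first lies between the other two. The latter are at distance $o(1)$ from the center of $\cB_j$, and at distance $O(|j|^{-\beta})$ from each other for every $\beta$. At the two real points of $\partial\cB_j$ we have $\Delta^2<4$, and $s$ takes opposite signs.
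\end{itemize}
The number $j_0$ and each of the estimates are uniform in $x$ and locally uniform in $\sigma$.
\end{Lemma}

\noindent The proof is given in the Appendix. Along a solution, $\ell$ and $\ell_0$ are constant, since they are continuous and $\Delta^2$ determines $\ell$ and $\ell_0$ modulo $\pi$.

Put $\cA':=\cA\cup\{\nu,\infty\}$. Around each $a\in\cA$ take the closed disc $\{|\vartheta|\ge\pi(j_0+\frac12)\}$ of the $z$-sphere. Around each $a\in\cA'\setminus\cA$ take a small closed disc, symmetric about $\R$, on which $s$ and $\Delta^2-4$ do not vanish. We take these discs disjoint and denote the complement of their union by $\Omega$. It is a bounded open set.

Consider those $\cB_j$, $|j|>j_0$, in which the two zeros of $\Delta^2-4$ are distinct. (If $r=1$, then $\cB_j$ and $\cB_{-j}$ have the same image in the $z$-plane and are counted once.) These zeros are the ends of an interval $G_k=[\tau_k-\gamma_k,\tau_k+\gamma_k]$ in the $z$-plane, called a {\em gap}. It contains one zero $\mu_k(x)$ of $s$. We label the gaps near all points of $\cA$ by a set $K$ of positive integers, in such a way that $k\asymp|j|$.

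We have $|j|^{-3}\lesssim|dz/d\kappa|\lesssim|j|$ on $\cB_j$. So, for $j_0$ large, the image of $\cB_j$ contains a closed disc $D_k$ with center $\tau_k$ and radius $d_k$ such that
\begin{equation}\label{eq:gaps}
d_k\gtrsim k^{-3},\qquad \sup_k\gamma_k/d_k<1,\qquad \gamma_k=O(k^{-\beta})\quad\text{for every }\beta .
\end{equation}
On $D_k$ we have $|z|+|z-a|^{-1}\lesssim k^2$ for all finite $a\in\cA'$. Let $\cO$ be the complement in $\C$ of the interiors of the $D_k$.

Each point of $\cA'$ is surrounded by arbitrarily small circles in $\cO$. For $a\in\cA$ we use the circles $|\vartheta|=\pi(j+\frac12)$. The maximum principle between consecutive circles gives the following fact.
\begin{itemize}
\item[(L)] A holomorphic function on $\C\setminus\cA'$ that is bounded on the circles around the finite points of $\cA'$, and is $O(|z|^d)$ on those around $\infty$, is a polynomial of degree at most $d$.
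\end{itemize}

For any points $\mu_k\in G_k$ define
\[
T(z):=\prod_{k\in K}\frac{z-\mu_k}{z-\tau_k},\qquad
B(z):=\prod_{k\in K}\Big(1-\frac{\gamma_k^2}{(z-\tau_k)^2}\Big).
\]
Let $T_k$ and $B_k$ be the same products without the $k$-th factor. By \eqref{eq:gaps}, $|T|$ and $|B|$ are bounded above and below on $\cO$, and so are $|T_k|$ and $|B_k|$ on $D_k$, uniformly in $k$ and in the choice of the points.

At each point of $\cA'$, the function $1/(z-\tau_k)$ has a Taylor expansion whose coefficients and remainders on $\cO$ grow at most polynomially in $k$. Hence $T$ and $B$ have asymptotic expansions of every order within $\cO$ at these points, again with uniform bounds. In particular,
\begin{equation}\label{eq:infinity}
T=1-z^{-1}\sum_k(\mu_k-\tau_k)+O(z^{-2}),\qquad B=1+O(z^{-2}),\qquad z\to\infty\text{ in }\cO .
\end{equation}

\begin{Lemma}\label{lem:factor}
Let $\sigma$ be an admissible datum, or a solution on a compact time interval with $j_0$ and $\Omega$ chosen for the whole interval. Let $U$ be the monic polynomial whose zeros are the zeros of $s$ in $\Omega$, let $N=\deg U$, and put $w:=UT$. Then $\Pi:=s/w$ is independent of $x$ and $t$, and
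\begin{equation}\label{eq:base}
\cE[w]=2f,\qquad f=CB/m .
\end{equation}
Here $C$ is a real monic polynomial of degree $2N+n$, independent of $x$ and $t$. Its zeros lie in $\Omega$, and $C/m>0$ on the gaps.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
Since $s\ne0$ on $\partial\Omega$, the degree $N$ is constant and the coefficients of $U$ are smooth. The zeros of $s/w$ do not depend on $(x,t)$. So the quotient of the values of $s/w$ at two points $(x,t)$ is holomorphic on $\C\setminus\cA$. By Lemma \ref{lem:WKB} (i) it is bounded on the circles. It tends to $1$ on the circles around $\infty$, because $\rho_\infty$, or $q(\infty)$ if $\infty\notin\cA$, is a constant. By (L) it equals $1$.

Lemma \ref{lem:identities} now gives $\cE[w]=2f$ with $f=(1-\Delta^2/4)/\Pi^2$. The function $C:=mf/B$ is holomorphic on $\C\setminus\cA$ and has no zeros there outside $\Omega$. On the circles around the points of $\cA\cup\{\infty\}$ we have $f=(1+o(1))\,qw^2$, that is, $C=(1+o(1))\,\sigma w^2/B$. By (L), $C$ is a monic polynomial of degree $2N+n$, and it does not vanish on $\cA\cap\C$. Finally, $f$ and $B$ are both negative inside the gaps.
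\end{proof}

\section{The phase space and the commuting flows}\label{sec:flows}
In this Section we fix the discs $D_k$, the gaps $G_k$ and the number $N$, and construct the ODEs that replace \eqref{eq:BKM}. Let $\hh^p$ be the Banach space of real sequences $(\varphi_k)_{k\in K}$ with $\sup_k k^{-p}|\varphi_k|<\infty$. For $\varphi\in\hh^3$ we put
\[
\mu_k:=\tau_k+\gamma_k\cos\varphi_k .
\]
The phase space $\cX$ consists of the quadruples $(U,Y,\varphi,C)$ with the following properties.
\begin{itemize}
\item $U$ and $C$ are real monic polynomials of degrees $N$ and $2N+n$, without zeros in $\cA'\cup\bigcup_kD_k$, and $C/m>0$ on the gaps.
\item $Y$ is a real polynomial of degree less than $N$, and $\varphi\in\hh^3$.
\item With $f=CB/m$, the function $H:=Y^2+4f/T^2$ satisfies $H\equiv0\pmod U$.
\end{itemize}
A congruence modulo $U$ refers to functions holomorphic near the zeros of $U$. We call a set of quadruples {\em tame} if $Y$ is bounded on it and the zeros of $U$ and $C$ stay in a compact subset of $\C\setminus(\cA'\cup\bigcup_kD_k)$. No bound on $\varphi$ is required.

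As before, $w=UT$. Write $w=z^N(1+w_1/z+\dots)$ and $C=z^{2N+n}(1+C_1/z+\dots)$. We define $V$ by the formulas for $V$ in \eqref{eq:V}, with
\begin{equation}\label{eq:g}
g=\frac{|w(\nu)|}{|C(\nu)B(\nu)|^{1/2}}\quad\text{if }\nu\in\R,\qquad
g=w_1-\tfrac12C_1\quad\text{if }\nu=\infty .
\end{equation}
Put $h_k:=2\sqrt{CB_k/m}$ on $D_k$, and
\[
F_k:=\frac{h_k(\mu_k)}{|U(\mu_k)|\,T_k(\mu_k)} .
\]
Consider the vector fields $\bX$ and $\bX_\nu$ that leave $C$ constant and are given by
\begin{align}
\bX:&\quad \varphi_{k,x}=F_k,\qquad U_x=Y,\qquad Y_x\equiv\frac{H}{2U}-\frac{T_x}{T}\,Y\pmod U,\label{eq:X}\\
\bX_\nu:&\quad \varphi_{k,t}=V(\mu_k)F_k,\qquad U_t\equiv VY\pmod U,\qquad Y_t=(U_t)_x .\label{eq:Xnu}
\end{align}
On $\cX$, the subscripts $x$ and $t$ denote derivatives along $\bX$ and $\bX_\nu$.

We record two facts about the function $E:=ww_{xx}-\frac12w_x^2-2f$ along a curve parametrized by $x$. First, if $Y=U_x$, then
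\begin{equation}\label{eq:modU2}
E\equiv T^2\Big(UY_x+UY\,\frac{T_x}{T}-\frac H2\Big)\pmod{U^2}.
\end{equation}
Hence the constraint $H\equiv0$ and the last equation in \eqref{eq:X} together are equivalent to $E\equiv0\pmod{U^2}$. Second, $E_x=ww_{xxx}$, which gives:
\begin{itemize}
\item[(D)] If $E$ vanishes along a zero $\lambda(x)$ of $w$, then $E_z(\lambda)\lambda_x=0$. So $E$ has a double zero at $\lambda$ wherever $\lambda_x\ne0$.
\end{itemize}

\begin{Lemma}\label{lem:fields}
The set $\cX$ is a smooth Banach manifold, and $\bX$, $\bX_\nu$ are smooth commuting vector fields on it. Each of their derivatives is bounded on tame sets. In particular, for initial points in a tame set the flows exist, and stay in a tame set, for a uniform time.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
{\em Smoothness.} By \eqref{eq:gaps}, the map $\varphi\mapsto\xi:=\big((\gamma_k/d_k)\cos\varphi_k\big)_k$ from $\hh^3$ to $\ell^1$ is smooth, and each of its derivatives is bounded. On $D_k$ we have $|h_k|\asymp k|U|$, so $F_k\asymp k$ and $V(\mu_k)F_k=O(k^3)$. These bounds and those on $T$ persist for $(\xi,U,C)$ in a uniform complex neighborhood of a tame set. Thus the two sequences are bounded analytic functions of $(\xi,U,C)$ with values in $\hh^3$. The remainder of a function $h$ modulo $U$ is
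\[
\frac1{2\pi i}\oint\frac{h(\zeta)}{U(\zeta)}\,\frac{U(\zeta)-U(z)}{\zeta-z}\,d\zeta ,
\]
where the contour surrounds the zeros of $U$. For $h=H/U$ this integral is defined even if $H\not\equiv0$. So \eqref{eq:X} and \eqref{eq:Xnu} define smooth vector fields, with the stated bounds, on the open set obtained by dropping the constraint.

The constraint reads $C\equiv-mY^2T^2/(4B)\pmod U$. It expresses the $N$ lowest coefficients of $C$ through the other variables. Hence $\cX$ is a manifold, and the set $\cX_0\subseteq\cX$ on which $U$ has simple zeros $\lambda_1,\dots,\lambda_N$ with $Y(\lambda_j)\ne0$ is open and dense. By continuity it suffices to prove tangency and commutation on $\cX_0$.

{\em Commutation.} On $\cX_0$ we have $Y(\lambda_j)T(\lambda_j)=\pm2\sqrt{-f(\lambda_j)}$, so $(\lambda_j,\varphi,C)$ are local coordinates. Define two vector fields on $\cX_0$ by the equations for $\varphi$ and $C$ above and by
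\[
\lambda_{j,x}=-\frac{Y(\lambda_j)}{U_z(\lambda_j)}=\mp\frac{2\sqrt{-f(\lambda_j)}}{w_z(\lambda_j)},\qquad
\lambda_{j,t}=V(\lambda_j)\,\lambda_{j,x}.
\]
Let $z_i$ run over all the $\lambda_j$ and $\mu_k$. Let $X_i$ be the corresponding component of the first field, and put $V_i=V(z_i)$. For $l\ne i$, $X_i$ depends on $z_l$ only through a factor $1/(z_i-z_l)$. By \eqref{eq:g} and \eqref{eq:infinity},
\[
\frac{\partial V_i}{\partial z_i}=0,\qquad
\frac{\partial V_i}{\partial z_l}=\frac{V_l-V_i}{z_i-z_l}\quad(l\ne i).
\]
The $i$-th component of the bracket of the two fields is therefore
\[
X_i\sum_{l\ne i}z_{l,x}\Big(\frac{\partial V_i}{\partial z_l}+\frac{V_i-V_l}{z_i-z_l}\Big)=0 .
\]

{\em Identification.} It remains to see that these fields are $\bX$ and $\bX_\nu$. Evaluation at the $\lambda_j$ gives $U_x=Y$ and $U_t\equiv VY$. The constraint gives $E(\lambda_j)=0$. By (D) and \eqref{eq:modU2} we obtain the equation for $Y_x$. Finally, $Y_t=(U_x)_t=(U_t)_x$, because the fields commute.
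\end{proof}

\section{The $Q$-transform and local existence}\label{sec:Q}
In this Section we prove Theorem \ref{th:main} (i). For a point of $\cX$ we define $q$ by the equation $\cE[w]=2f$, that is,
\begin{equation}\label{eq:Q}
q:=\frac{f}{w^2}-\frac{ww_{xx}-\frac12w_x^2}{2w^2}=-\frac{E}{2w^2},\qquad \cQ(U,Y,\varphi,C):=\sigma:=mq .
\end{equation}

\begin{Lemma}\label{lem:Q}
\begin{itemize}
\item[(i)] The function $\sigma$ is a real monic polynomial of degree $n$. Its coefficients are smooth on $\cX$, and they and each of their derivatives are bounded on tame sets.
\item[(ii)] The function $q$ is the sum of the principal parts of the asymptotic expansions of $f/w^2$ at the points of $\cA\cup\{\infty\}$, the constant term being included at $\infty$.
\item[(iii)] Along a joint flow of $\bX$ and $\bX_\nu$ we have
\begin{equation}\label{eq:wt}
w_t=Vw_x-V_xw,
\end{equation}
and $(\sigma,g)$ solves \eqref{eq:BKM}, \eqref{eq:V}.
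\end{itemize}
\end{Lemma}

\noindent Item (ii) is the analog of the $Q$-transform of \cite{KT}, which is a Szeg\H{o} projection of $f/w^2$. Here $w$ is not holomorphic near $\cA$ in general, and asymptotic expansions replace the projection.

\begin{proof}[Proof of Lemma \ref{lem:Q}]
By \eqref{eq:modU2}, $q$ is regular at the zeros of $U$. In $D_k$ we multiply $w$ by $z-\tau_k$ and $f$ by $(z-\tau_k)^2$. This does not change $q$ and makes both functions holomorphic. At $z=\mu_k$ the new functions satisfy
\begin{equation}\label{eq:edge}
w_x^2=\mu_{k,x}^2\,U^2T_k^2,\qquad -4f=\gamma_k^2\sin^2\!\varphi_k\;h_k^2 .
\end{equation}
So $\varphi_{k,x}=F_k$ gives $E(\mu_k)=0$. Since $\mu_{k,x}$ vanishes only at isolated values of $x$, (D) shows that $q$ is regular in $D_k$.

Differentiation along the flows multiplies the small quantities $\gamma_k$ by at most powers of $k$. Hence the derivatives of $T$ have expansions of the same kind as $T$. It follows that $q-f/w^2$ is bounded in $\cO$ near each finite point of $\cA$, and is $O(1/z)$ at infinity. By (L), $\sigma$ is a monic polynomial of degree $n$, and (ii) holds. Evaluating \eqref{eq:Q} at $n$ points completes the proof of (i).

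Consider $(w_t-Vw_x+V_xw)/w$. By \eqref{eq:Xnu} it is regular at the zeros of $w$. It is bounded in $\cO$ near the finite points of $\cA'$. For the point $\nu$ this holds because $Vw_x-V_xw$ is a constant multiple of $\big(w(\nu)w_x-w_x(\nu)w\big)/(z-\nu)$. It tends to $0$ at infinity; for $\nu=\infty$ this uses $g_x=w_{1,x}$. By (L) it vanishes, which is \eqref{eq:wt}.

A direct computation from \eqref{eq:wt} gives
\[
\big(ww_{xx}-\tfrac12w_x^2\big)_t=Vww_{xxx}-V_{xxx}w^2 .
\]
Differentiating $\cE[w]=2f$ in $x$ gives $w_{xxx}=-4qw_x-2q_xw$. Differentiating it in $t$ then gives $2w^2(q_t-\cD V)=0$, which is \eqref{eq:BKM}. Finally, consider the identity $m\,\cE[w]=2CB$. Its limit as $z\to\nu$ in $\cO$ is the constraint in \eqref{eq:V} for finite $\nu$. Its coefficient of $z^{2N+n-1}$ is $m_nw_{1,xx}+4w_1+2\sigma_1=2C_1$, which is the constraint for $\nu=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
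{\em Existence.} Apply Lemma \ref{lem:factor} to $\sigma^0$ and put $Y=U_x$. Equation \eqref{eq:base} at $z=\mu_k$, read as in \eqref{eq:edge}, gives $\mu_{k,x}^2=\big(\gamma_k^2-(\mu_k-\tau_k)^2\big)F_k^2$. So there is a smooth function $\varphi_k(x)$, with $\varphi_k(0)\in[0,2\pi)$, such that
\[
\mu_k=\tau_k+\gamma_k\cos\varphi_k,\qquad \mu_{k,x}=-\gamma_kF_k\sin\varphi_k .
\]
The function $\sin\varphi_k$ cannot vanish on an interval. Otherwise $s(\cdot,z)$ would vanish on an interval, and hence identically, at an end $z$ of $G_k$. By Lemma \ref{lem:identities} (i), $\Delta^2-4$ would then have a double zero there. Thus $\varphi_{k,x}=F_k$ on a dense set, and so everywhere.

Since $F_k=O(k)$, the curve $\varphi$ is Lipschitz in $\hh^3$ and solves its equation in that space. By \eqref{eq:base} and \eqref{eq:modU2}, $x\mapsto(U,Y,\varphi,C)$ is an integral curve of $\bX$, and its $Q$-transform is $\sigma^0$.

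This curve is a tame set, so we can apply the flow of $\bX_\nu$ to it for a uniform time. By Lemmas \ref{lem:fields} and \ref{lem:Q} we obtain a smooth solution of \eqref{eq:BKM}, \eqref{eq:V}. The shift $x\mapsto x+1$ changes the initial curve by adding to $\varphi$ a fixed element of $\hh^3$ with entries in $2\pi\Z$. This operation preserves $\bX_\nu$ and $\cQ$, so the solution is periodic in $x$.

{\em Uniqueness.} Given two solutions on a compact time interval, choose $j_0$ and $\Omega$ for both. The construction above assigns to each of them a family $(U,Y,\varphi,C)(x,t)$, with the same initial values. By Lemma \ref{lem:Q} and the uniqueness of $g$, the function $g$ is given by \eqref{eq:g}. By \eqref{eq:st} and Lemma \ref{lem:factor}, $w$ satisfies \eqref{eq:wt}. Hence $U_t\equiv VY$ and $\mu_{k,t}=V(\mu_k)\mu_{k,x}$. The latter gives $\varphi_{k,t}=V(\mu_k)F_k$ on the dense set where $\sin\varphi_k\ne0$, and so everywhere. Thus for each $x$ both families are integral curves of $\bX_\nu$, and they coincide.

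{\em Continuity.} The bounds in Lemmas \ref{lem:fields} and \ref{lem:Q} depend only on the constants in \eqref{eq:gaps} and on those defining the tame set. Each bound involves finitely many of these constants, and by Lemma \ref{lem:WKB} each constant is locally uniform in $\sigma^0$. So the time of existence is locally uniform, and the solutions for a convergent sequence of data are bounded in $C^\infty$ on a common time interval. By the Arzel\`a--Ascoli theorem and uniqueness, they converge. A compact subinterval of $I$ is covered in finitely many such steps.
\end{proof}

\section{Real spectrum and global existence}\label{sec:global}
In this Section we prove Theorem \ref{th:main} (ii). The main point is that real zeros of $U$ may collide but cannot leave the real axis.

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Let $U_*$ be the monic greatest common divisor of the polynomials $U(x,\cdot)$, $x\in\T$, at $t=0$. The non-real zeros of $U(x,\cdot)$ belong to the finite set of fixed eigenvalues in $\Omega$. By continuity their multiplicities do not depend on $x$, so $U/U_*$ has only real zeros. By \eqref{eq:base}, $U_*^2$ divides $C$.

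Replace $(U,C)$ by $(U/U_*,C/U_*^2)$. Equation \eqref{eq:base} still holds, so we again have an integral curve of $\bX$, with a smaller $N$, whose $Q$-transform is $\sigma^0$. Let $J$ be the maximal open interval on which the flow of $\bX_\nu$ is defined at all points of this curve. By Lemmas \ref{lem:fields} and \ref{lem:Q}, it suffices to show that the resulting family stays in a tame set.

{\em Step 1.} For real $z\in\overline\Omega$, \eqref{eq:wt} is a real transport equation on $\T$. Hence, for all $t\in J$, the function $w(\cdot,t,z)$ is not identically zero, and it has no zeros if $z\in\partial\Omega$.

{\em Step 2.} Let $J_0$ be the set of $t\in J$ for which the zeros of $U(x,t,\cdot)$ lie in $\Omega\cap\R$ for all $x$. It contains $0$, and it is closed in $J$ by Step 1. We show that it is open. Take $t_0\in J_0$ and a zero $z_0$ of $U(x_0,t_0,\cdot)$ of multiplicity $j$. By compactness of $\T$, it is enough to show that the $j$ zeros near $z_0$ are real for $(x,t)$ near $(x_0,t_0)$. This is clear if $j=1$.

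At $t=t_0$, the sum of $(\lambda-z_0)^2$ over these zeros $\lambda$ is a smooth non-negative function of $x$ that vanishes at $x_0$. So it is $O(|x-x_0|^2)$, and $w(x,t_0,z_0)=O(|x-x_0|^j)$. But $w(\cdot,t_0,z_0)$ is a non-zero solution of the third order equation $\cD w=0$. Hence $j\le2$.

For $j=2$, the corresponding factor of $U$ is $P=(z-\lambda)^2-\delta$, with smooth real functions $\lambda$ and $\delta$, and $\delta\ge0$ at $t=t_0$. Write $V\equiv V_0+V_1(z-\lambda)\pmod P$. By \eqref{eq:wt}, $P_t\equiv VP_x\pmod P$. The constant term of this congruence is
\[
\delta_t=V_0\,\delta_x+2V_1\lambda_x\,\delta .
\]
This is a linear transport equation for $\delta$, so $\delta\ge0$ near $(x_0,t_0)$. We conclude that $J_0=J$.

{\em Step 3.} It remains to bound $Y$. By Lemma \ref{lem:Q} (ii), $\sigma$ does not depend on $Y$, and it is bounded because the zeros of $U$ stay in $\overline\Omega$. Fix a real $z\in\cO\setminus(\overline\Omega\cup\cA)$. The real periodic function $u=w_x/w$ satisfies
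\[
u_x+\tfrac12u^2=2f/w^2-2q ,
\]
and the right side is bounded on $\T\times J$. Evaluating at the extrema of $u$, we see that $u$ is bounded. Since $u=Y/U+T_x/T$ and $T_x/T$ is bounded, $Y(z)$ is bounded. Using $N$ such points $z$, we conclude that $Y$ is bounded.
\end{proof}

\section{Non-real spectrum and blow-up}\label{sec:blowup}
In this Section we prove Theorem \ref{th:main} (iii). Put $\zeta=z$ and $v=1$ if $\nu=\infty$. Put $\zeta=1/(z-\nu)$ and $v=g$ if $\nu\in\R$. In both cases $\zeta=\infty$ corresponds to $z=\nu$, and
\[
\im V=v\,\im\zeta,\qquad v>0 .
\]

\begin{Lemma}\label{lem:count}
Let $\sigma$ be a solution with admissible data. Then we have:
\begin{itemize}
\item[(i)] There is a number $N$ such that $s(x,t,\cdot)$ has at most $N$ non-real zeros for all $(x,t)$.
\item[(ii)] The integral $\Lambda:=\int_0^1dx/v$ is independent of $t$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:count}]
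(i) Let $j_0$ and $N$ be as in Lemma \ref{lem:factor} for $t=0$. Given a compact time interval containing $0$, choose $j_1\ge j_0$ for which Lemma \ref{lem:WKB} holds on the whole interval. In the discs $\{|\vartheta|\ge\pi(j_1+\frac12)\}$ all zeros are real. The number of zeros outside these discs does not depend on $(x,t)$. It equals $N+N'$, where $N'$ is the number of sets $\cB_j$ in the $z$-plane with $j_0<|j|\le j_1$.

At the two real boundary points of such a $\cB_j$ we have $\Delta^2<4$. By \eqref{eq:sx}, $s$ never vanishes at these points, so it has opposite signs there for all $(x,t)$. Thus at least $N'$ of the $N+N'$ zeros are real.

(ii) This is trivial for $\nu=\infty$. For finite $\nu\in\cA$, $\Lambda=\int|\sigma(\nu)|^{1/2}dx$ is a fixed multiple of $\ell$. Otherwise $g=c\,s(\cdot,\nu)$ with $c$ constant. By \eqref{eq:st}, $(1/s)_t=(V/s)_x$ for $z$ near $\nu$, and we integrate over $\T$ and let $z\to\nu$.
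\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (iii)]
Assume that $I=\R$. We regard $s$ and $\Delta$ as functions of $\zeta$ in the upper half-plane $\C_+$. By Lemma \ref{lem:WKB}, the set $Z$ of zeros of $\Delta^2-4$ in $\C_+$ is finite. Consider
\[
\Sigma:=\big\{(x,t,\zeta)\in\T\times\R\times(\C_+\setminus Z)\,\big|\,s(x,t,\zeta)=0\big\}.
\]
This set is not empty. Indeed, by hypothesis and the reality of $s$, there is a zero $\zeta_0\in\C_+$ of $s(x_0,0,\cdot)$ that is not fixed. If the nearby zeros for $x$ near $x_0$ all belonged to $Z$, they would equal $\zeta_0$. Then $s(\cdot,0,\zeta_0)$ would vanish on an interval, and hence identically.

{\em The surface.} On $\Sigma$ we have $s_x\ne0$ by \eqref{eq:sx}, and $s_t=Vs_x$ by \eqref{eq:st}. So the tangent space of $\Sigma$ is given by
\begin{equation}\label{eq:tangent}
dx+V\,dt=-\frac{s_\zeta}{s_x}\,d\zeta .
\end{equation}
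Since $\im V>0$, the set $\Sigma$ is a smooth surface and $\zeta$ is a local coordinate on it. We orient $\Sigma$ by this coordinate. By \eqref{eq:tangent}, the critical points of the function $t$ on $\Sigma$ are the points where $s_\zeta=0$. Elsewhere $\Sigma$ is locally a graph $\zeta=\zeta_j(x,t)$ with $\partial_t\zeta_j=V\partial_x\zeta_j$. The area form $dA$ of the $\zeta$-plane pulls back to
\begin{equation}\label{eq:area}
dA=v\,\im\zeta_j\,|\partial_x\zeta_j|^2\,dx\wedge dt .
\end{equation}

{\em The one-form.} The image of $\Sigma$ in $\C_+$ is open. So it contains a point $\zeta_1$ whose argument is not the argument of a point of $Z$. Write $\zeta=\varrho e^{i\phi}$. Choose a smooth function $b(\phi)$ with $0\le b\le\sin\phi$ and $b(\arg\zeta_1)>0$, whose support is compact in $(0,\pi)$ and avoids the arguments of the points of $Z$. Choose $0<\varrho_0<|\zeta_1|$. Put $\chi(\varrho)=e^{-1/(\varrho-\varrho_0)}$ for $\varrho>\varrho_0$, and $\chi=0$ otherwise. Define
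\[
\alpha:=\chi(\varrho)\,b(\phi)\,d\phi,\qquad d\alpha=\omega\,dA,\qquad \omega=\chi'b/\varrho\ge0 .
\]
Since $\chi'\ge\chi^2/\varrho^2$, the Euclidean norm of $\alpha$ satisfies
\begin{equation}\label{eq:alpha}
|\alpha|^2=\frac{\chi^2b^2}{\varrho^2}\le\chi'b\sin\phi=\omega\,\im\zeta .
\end{equation}
On compact time intervals, $s$ has no non-real zeros near $z=\nu$. Hence the support of $\alpha$ on $\Sigma$ is compact over each compact time interval.

{\em The differential inequality.} By Sard's theorem, almost every $t$ is a regular value of the function $t$ on $\Sigma$. For such $t$ put
\[
\Phi(t):=\int_0^1\sum_j\alpha(\partial_x\zeta_j)\,dx ,
\]
where the sum is over the at most $N$ zeros of $s(x,t,\cdot)$ in the support of $\alpha$. By the Cauchy--Schwarz inequality and \eqref{eq:alpha},
\[
\Phi(t)^2\le N\Lambda\int_0^1\sum_j\omega(\zeta_j)\,v\,\im\zeta_j\,|\partial_x\zeta_j|^2\,dx .
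\]
For regular values $t_1<t_2$, Stokes' theorem and \eqref{eq:area} now give
\begin{equation}\label{eq:Riccati}
\Phi(t_1)-\Phi(t_2)=\int_{\Sigma\cap\{t_1\le t\le t_2\}}d\alpha\;\ge\;\frac1{N\Lambda}\int_{t_1}^{t_2}\Phi(t)^2\,dt .
\end{equation}

Thus $\Phi$ is non-increasing, and so locally bounded. It is not constant, because $\omega(\zeta_1)>0$. Hence $\Phi(t_1)\ne0$ for some regular value $t_1$. Suppose that $\Phi(t_1)<0$, and put
\[
y(t):=-\Phi(t_1)+\frac1{N\Lambda}\int_{t_1}^t\Phi^2 .
\]
By \eqref{eq:Riccati}, $-\Phi\ge y>0$ almost everywhere on $(t_1,\infty)$. So $y'\ge y^2/(N\Lambda)$, and $y$ becomes infinite no later than the time $t_1+N\Lambda/|\Phi(t_1)|$. This is a contradiction. If $\Phi(t_1)>0$, the same argument applies backward in time.
\end{proof}

\section{Isospectral tori}\label{sec:tori}
In this Section we prove Theorem \ref{th:tori}. We will use the following consequence of the variation of constants formula. Let $s(x,\mu)=0$, and let $\psi$ be the eigenfunction with $\psi_x(x)=1$. Then a variation $\delta q$ of $q(\cdot,\mu)$ changes $s(x,\mu)$ by
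\begin{equation}\label{eq:variation}
\delta s=\frac1{\psi_x(x+1)}\int_x^{x+1}\delta q\,\psi^2\,dy .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:tori} (i)]
The set $\cM$ is open, by the local uniformity in Lemma \ref{lem:WKB} and the continuity of the zeros in $\Omega$. It is contained in $\cG$ by Theorem \ref{th:main} (ii).

Suppose that $\sigma\notin\cM$ is an interior point of $\cG$. At some base point $x$ it has an eigenvalue $\mu$ that is multiple or non-real. Add $\varepsilon h$ to $\sigma_n$, where $h$ is smooth, real and periodic, and $\int h\psi^2\ne0$. By \eqref{eq:variation}, $\partial_\varepsilon s(x,\mu)\ne0$. So for small $\varepsilon\ne0$ the eigenvalues near $\mu$ are simple, and for a suitable sign of $\varepsilon$ one of them is non-real. We may therefore assume that $\mu$ is simple and non-real.

Now let $h$ be arbitrary. By Theorem \ref{th:main} (iii), the perturbed eigenvalue $\mu(\varepsilon)$ is fixed for small $\varepsilon$. By \eqref{eq:entries}, the monodromy matrix at $\mu(\varepsilon)$ is $\pm\mathrm{Id}$. Differentiating in $\varepsilon$, we obtain
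\[
\int_x^{x+1}\Big(\frac{h}{m(\mu)}+\mu'(0)\,q_z(y,\mu)\Big)\psi_i\psi_j\,dy=0,\qquad i,j=1,2,
\]
for a basis $\psi_1,\psi_2$ of solutions of \eqref{eq:Hill}. Thus the vectors $\int h\,(\psi_1^2,\psi_1\psi_2,\psi_2^2)\,dy$ lie on one complex line for all $h$. This contradicts the linear independence of the three products.
\end{proof}

\noindent{\em Reduction to angles.}
Take $\sigma^0\in\cM$. The zeros of $U$ are smooth real functions of $x$. We divide out the constant ones as in Section \ref{sec:global}. Any other zero $\lambda$ satisfies $\lambda_x^2=-4f(\lambda)/w_z(\lambda)^2$. So $f\le0$ on its range, and $f=0$ at the ends of the range. A multiple zero $\lambda_*$ of $f$ in the range would give $|\lambda_x|\lesssim|\lambda-\lambda_*|$, and $\lambda$ would be constant.

Hence the range is an interval whose ends are simple zeros of $f$ and inside which $f<0$. Two such intervals are equal or disjoint. The ranges of different zeros have different maxima, so they are disjoint. We add these finitely many intervals to the list of gaps, with slightly larger discs $D_k$. We divide $w$ by the product of the new factors $z-\tau_k$, and $f$ by its square. Sections \ref{sec:flows} and \ref{sec:Q} then apply with
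\[
N=0,\qquad w=T,\qquad \deg C=n .
\]
For this $C$ the phase space is $\hh^3$, which is tame, so both flows are complete.

Let $\T^K:=(\R/2\pi\Z)^K$, with the product topology. It is a quotient of the compact set $[0,2\pi]^K\subseteq\hh^3$. So continuous functions on $\hh^3$ that depend only on $\varphi$ modulo $2\pi$ are continuous on $\T^K$.

\medskip
\noindent{\em The Abel map.}
Put $e_{lk}(z):=(z-\tau_k)/(z-\tau_l)$, so that $e_{kk}=1$. For $l\ne k$ we have $|e_{lk}|\lesssim\gamma_k/d_k$ on $G_k$. Since $h_k\asymp k$, the formula
\[
A_l(\varphi):=\sum_k\int_0^{\varphi_k}\frac{e_{lk}}{h_k}(\tau_k+\gamma_k\cos\phi)\,d\phi,\qquad l\in K,
\]
defines a map $A:\hh^3\to\hh^2$.

\begin{Lemma}\label{lem:matrix}
For any probability measures $p_k$ on $G_k$, the matrix $\mathsf E=\big(\int e_{lk}\,dp_k\big)_{l,k}$ is an invertible operator on $\hh^2$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
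The operator $\mathsf E$ is the adjoint of the operator $(\mathsf E^Tb)_k=\sum_lb_l\mathsf E_{lk}$ on the space of sequences with $\sum k^2|b_k|<\infty$. We have
\[
|(\mathsf E^Tb-b)_k|\lesssim(\gamma_k/d_k)\sum_l|b_l| ,
\]
so $\mathsf E^T-\mathrm{Id}$ is compact. It suffices to show that $\mathsf E^T$ is injective.

If $\mathsf E^Tb=0$, then $b$ decreases rapidly. Hence $P(z):=\sum_lb_l/(z-\tau_l)$ is bounded on $\cO$ and tends to $0$ at infinity there. The function $(z-\tau_k)P=\sum_lb_le_{lk}$ is real on $G_k$ and has $p_k$-mean zero. So it vanishes at some $\mu_k\in G_k$. Form $T$ with these points. Then $P/T$ is holomorphic on $\C\setminus\cA$, and it vanishes by (L). Hence $b=0$.
\end{proof}

Averaging $e_{lk}/h_k$ over a full period, we write $A(\varphi)=\mathsf P\varphi+R(\varphi)$. Here $\mathsf P$ is a matrix as in Lemma \ref{lem:matrix}, multiplied on the right by a diagonal matrix with entries $\asymp1/k$. So $\mathsf P:\hh^3\to\hh^2$ is an isomorphism. The functions $R_l$ are periodic, uniformly bounded, and continuous on $\T^K$. So $R:\T^K\to\hh^2$ is continuous. Put
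\[
\Theta(\varphi):=\mathsf P^{-1}A(\varphi)=\varphi+\mathsf P^{-1}R(\varphi).
\]

\begin{Lemma}\label{lem:Abel}
The map $\Theta$ induces a homeomorphism of $\T^K$ that transforms the flows of $\bX$ and $\bX_\nu$ into linear flows.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:Abel}]
Averaging over the intervals between $\varphi_k$ and $\varphi_k'$, we see that $A(\varphi')-A(\varphi)$ is the image of $\varphi'-\varphi$ under a matrix of the same form as $\mathsf P$. Hence $\Theta$ is injective on $\hh^3$. It is surjective, by Schauder's fixed point theorem applied to the map $\varphi\mapsto\theta-\mathsf P^{-1}R(\varphi)$, which has compact image. It commutes with translations by elements of $\hh^3$ with entries in $2\pi\Z$. So it induces a continuous bijection of the compact space $\T^K$.

Put $r_{lk}:=e_{lk}(\mu_k)/T_k(\mu_k)$. By (L),
\begin{equation}\label{eq:partial}
\frac1{(z-\tau_l)\,T(z)}=\sum_k\frac{r_{lk}}{z-\mu_k}.
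\end{equation}
The first two terms at infinity give $\sum_kr_{lk}=1$ and $\sum_kr_{lk}\mu_k=\tau_l-w_1$. By \eqref{eq:X} and \eqref{eq:Xnu},
\[
(A_l)_x=\sum_kr_{lk}=1,\qquad (A_l)_t=\sum_kr_{lk}V(\mu_k).
\]
For $\nu=\infty$ the last sum is $\tau_l-C_1/2$. For finite $\nu$ it is $|C(\nu)B(\nu)|^{-1/2}/(\tau_l-\nu)$, by \eqref{eq:partial} at $z=\nu$. All these quantities are independent of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tori} (ii)]
To $\varphi\in\T^K$ we assign the $Q$-transform $\sigma^\varphi$ of the integral curve of $\bX$ through $\varphi$. By Lemma \ref{lem:Abel}, the time one map of $\bX$ is a translation of the torus. It fixes the point corresponding to $\sigma^0$, so it is the identity. Thus every $\sigma^\varphi$ is periodic, and $\varphi\mapsto\sigma^\varphi$ is a continuous map into $C^\infty(\T,\R^n)$. Let $\cT$ be its image. By Lemma \ref{lem:Q} (ii), the leading coefficients $\rho_a$ have the same signs on all of $\cT$.

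Next we show that $\Delta$ is constant on $\cT$. For real $z\in\cO\setminus\cA$ with $f(z)\ne0$, we have $T>0$. By \eqref{eq:base}, the functions $T^{1/2}\exp(\pm i\sqrt f\int^xdy/T)$ solve \eqref{eq:Hill}. So $\Delta=2\cos\big(\sqrt f\int_0^1dx/T\big)$. By (L),
\[
\frac1T=1+\sum_k\frac{\mu_k-\tau_k}{h_k(\mu_k)\,(z-\mu_k)}\,\varphi_{k,x}.
\]
Hence $\int_0^1dx/T$ depends only on the integers $(\varphi_k(1)-\varphi_k(0))/2\pi$. These are constant on the connected torus. By analyticity in $z$, the function $\Delta$ is the same for all $\sigma^\varphi$.

By Lemma \ref{lem:identities} (i), the function $s$ of $\sigma^\varphi$ is a multiple of $T$, and the square of the factor is $(1-\Delta^2/4)/f$. So the Dirichlet eigenvalues of $\sigma^\varphi$ are the $\mu_k$ and the fixed eigenvalues of $\sigma^0$, and all of them are simple. Thus $\cT\subseteq\cM$. Moreover, $\sigma^\varphi$ determines $\mu_k(0)$ and $\mu_{k,x}(0)$, and therefore $\varphi$. So $\cT$ is homeomorphic to $\T^K$.

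It remains to show that $\cT$ is open in the isospectral set. Let $\sigma$ have the same $\Delta$ and be close to a point of $\cT$. Then $\sigma\in\cM$, and its gaps near $\cA$ are determined by $\Delta$. Each of its finitely many remaining eigenvalues ranges over a point or an interval whose ends are zeros of $\Delta^2-4$. These ranges are close to those for the point of $\cT$, and hence equal to them. So $\sigma$ has the same gaps and the same fixed eigenvalues as $\sigma^0$. The zeros of $C$ are the remaining zeros of $\Delta^2-4$, so $C$ is also the same, and $\sigma\in\cT$.

The map $\Theta$ does not depend on $\nu$. Almost periodicity follows because the solution is the restriction of a continuous function on the compact group $\T^K$ to a translate of a one-parameter subgroup.
\end{proof}

\begin{Corollary}\label{cor:generic}
Among the admissible data that have a non-real Dirichlet eigenvalue, those with $I\ne\R$ form an open dense set.
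\end{Corollary}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
These data form an open set disjoint from $\cM$, so density follows from Theorem \ref{th:tori} (i). As shown in Section \ref{sec:blowup}, a non-real eigenvalue that is not fixed exists exactly when there is a non-real eigenvalue with $\Delta^2\ne4$. This is an open condition.
\end{proof}

\section{Classes of PDEs}\label{sec:examples}
In this Section we turn the spectral condition into explicit conditions on the data. The proof of the next statement is the usual one for overdamped pencils \cite{Duf}.

\begin{Proposition}\label{prop:definite}
Let $\sigma\in\cR$. Assume that each arc of $(\R\cup\{\infty\})\setminus\cA$ contains a point $b$ with $\max_xq(x,b)<\pi^2$. Then $\sigma\in\cM$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:definite}]
Let $\mu$ be a Dirichlet eigenvalue with eigenfunction $\psi$, and put
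\[
S(z):=\int_x^{x+1}\big(q(y,z)|\psi|^2-|\psi_y|^2\big)\,dy .
\]
This is a real rational function of degree $n$, and $S(\mu)=0$. By Wirtinger's inequality, $S<0$ at each of the points $b$. At a point of $\cA$ of multiplicity $r$, it tends to $+\infty$ on $r$ of the two sides. This gives $n$ distinct zeros on $\R\cup\{\infty\}$. So all zeros of $S$ are real and simple. Hence $\mu$ is real, $\psi$ can be taken real, and $\int q_z\psi^2=S'(\mu)\ne0$. By \eqref{eq:variation}, $\mu$ is simple.
\end{proof}

\noindent The hypothesis holds on every arc at one end of which $q\to-\infty$. In particular, it always holds for $n=1$. For any $n$, it holds if $m$ has simple zeros that strictly interlace with those of $\sigma(x,\cdot)$ for all $x$.

\medskip
\noindent{\em Example (Ito systems).}
Take $\nu=\infty$, $m=\prod_{j=1}^{n-1}(z-a_j)$ with distinct real $a_j$, and $q=z-u+\sum_jy_j/(a_j-z)$. In a uniformly moving frame, \eqref{eq:BKM} becomes
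\[
u_t=-\tfrac14u_{xxx}+\tfrac32uu_x+\sum_jy_{j,x},\qquad
y_{j,t}=\big(a_j+\tfrac12u\big)y_{j,x}+u_xy_j .
\]
For $n=2$ this is the system of \cite{Ito}. By Proposition \ref{prop:definite}, all smooth periodic solutions with $y_j>0$ are global and almost periodic in time. For non-vanishing $y_j$ of arbitrary signs, Theorem \ref{th:main} decides global existence.

\medskip
\noindent{\em Example (Camassa--Holm systems).}
Take $\nu=\infty$, $m=-4\prod_{j=1}^n(z-a_j)$ with $a_1<\dots<a_n$, and $q=-\frac14+\sum_jy_j/(a_j-z)$. With $c_j=-a_j-\frac12\sum_ia_i$, we obtain
\[
y_{j,t}+(u+c_j)\,y_{j,x}+2u_xy_j=0,\qquad u-u_{xx}=2\sum_jy_j .
\]
Let the $y_j$ have no zeros. If there is no $j$ with $y_j<0<y_{j+1}$, then Proposition \ref{prop:definite} applies, with $b=\infty$ on the arc through $\infty$. The solution is then global and almost periodic.

Now let $n=2$, and consider the constant state $y_2=-y_1=y>0$. Its Dirichlet eigenvalues are the roots of $q=(\pi k)^2$, $k\ge1$. On the real axis $q<0$ outside $[a_1,a_2]$, and the minimum of $q$ on $(a_1,a_2)$ is $-\frac14+4y/(a_2-a_1)$. Hence, if
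\[
16\,y<(4\pi^2+1)(a_2-a_1),
\]
all nearby solutions are global and almost periodic. If the opposite strict inequality holds, then by Corollary \ref{cor:generic} an open dense set of nearby data blows up in finite time, forward or backward. In this example the densities $y_j$ never change sign.

\begin{Remark}\label{rem:H}
Let us explain the first condition in (H). Linearize \eqref{eq:BKM} at a constant state $\bar\sigma$ coprime to $m$, with corresponding function $\bar V$. For the Fourier mode $e^{i\xi x}$ and a root $z$ of $4\bar\sigma=\xi^2m$, we obtain $\delta\sigma_t(z)=i\xi\bar V(z)\,\delta\sigma(z)$. As $\xi\to\infty$, the roots approach a point of $\cA$ of multiplicity $r$ at the rate $\xi^{-2/r}$, from $r$ equally spaced directions. If this point is non-real, or if $r\ge3$, then $\xi\,\im\bar V(z)$ is unbounded. The linearized problem is then ill posed in $C^\infty$.
\end{Remark}

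\appendix
\section{Appendix}
Here we prove Lemma \ref{lem:WKB} by the WKB method.

\begin{proof}[Proof of Lemma \ref{lem:WKB}]
The function $q/\kappa^2$ is smooth in $x$ and holomorphic in $1/\kappa$ near $0$, and it is real for real $\kappa$. The equation $\cE[W]=2\kappa^2$ has a unique formal solution $W=\sum_{i\ge0}W_i(x)\kappa^{-i}$ with $W_0=|\rho_a|^{-1/2}$. Indeed, at each order the new coefficient enters only through the term $4|\rho_a|W_0W_i$. The $W_i$ are real, smooth and periodic, and they depend continuously on $\sigma$.

Given $\beta\ge1$, truncate the series so that $\cE[W]=2\kappa^2+O(\kappa^{-\beta})$. Then
\[
\theta:=\kappa\int_0^1\frac{dy}{W}=\ell\kappa+\ell_0+O(1/\kappa),
\]
where $\ell_0$ is real and independent of $\beta$. If $r=1$, then $W$ is even in $\kappa$ and $\ell_0=0$.

The functions $W^{1/2}\exp\big(\pm i\kappa\int^xdy/W\big)$ solve Hill's equation with a potential equal to $q+O(\kappa^{-\beta})$. In the variables $(\psi,\psi_x/\kappa)$, the transfer matrix of that equation from $x$ to $x'\in[x,x+1]$ is $O\big(\exp(|\im\kappa|\int_x^{x'}|\rho_a|^{1/2})\big)$. Variation of constants and Gronwall's inequality give
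\begin{equation}\label{eq:WKB}
\kappa s=W\sin\theta+O\big(|\kappa|^{-\beta}e^{|\im\vartheta|}\big),\qquad
\Delta=2\cos\theta+O\big(|\kappa|^{-\beta}e^{|\im\vartheta|}\big).
\end{equation}
Outside the sets $\cB_j$ we have $|\sin\vartheta|\gtrsim e^{|\im\vartheta|}$. This proves (i) and the last statement of (ii).

By Rouch\'e's theorem, for large $|j|$ the set $\cB_j$ contains one zero of $s$ and two zeros of $\Delta^2-4$. The zero of $s$ is real by symmetry. There $\Delta^2\ge4$ by \eqref{eq:sx}, while $\Delta^2<4$ at the two real boundary points. So both zeros of $\Delta^2-4$ are real, and the zero of $s$ lies between them. At each of them \eqref{eq:WKB} gives $\theta=\pi j+O(|j|^{-\beta/2})$. Since $d\theta/d\kappa\to\ell$ and $\beta$ is arbitrary, (ii) follows. For a given $\beta$, all constants depend only on finitely many derivatives of $\sigma$ and on a lower bound for $|\rho_a|$.
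\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Antonowicz, A. Fordy, {\em Coupled KdV equations with multi-Hamiltonian structures}, Physica D 28 (1987).

\bibitem{BM} M. Bialy, A. Mironov, {\em Cubic and quartic integrals for geodesic flow on 2-torus via system of hydrodynamic type}, arXiv:1101.3449.

\bibitem{BDGL} I. Binder, D. Damanik, M. Goldstein, M. Luki\'c, {\em Almost periodicity in time of solutions of the KdV equation}, Duke Math. J. 167 (2018).

\bibitem{BKM1} A. Bolsinov, A. Konyaev, V. Matveev, {\em Applications of Nijenhuis Geometry IV: multi-component KdV and Camassa--Holm equations}, arXiv:2206.12942.

\bibitem{BKM2} A. Bolsinov, A. Konyaev, V. Matveev, {\em Finite-dimensional reductions and finite-gap type solutions of multicomponent integrable PDEs}, arXiv:2410.00895.

\bibitem{BKM3} A. Bolsinov, A. Konyaev, V. Matveev, {\em Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.

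\bibitem{CY} A. Cabada, A. Yakhshimuratov, {\em The system of Kaup equations with a self-consistent source in the class of periodic functions}, J. Math. Phys. Anal. Geom. 9 (2013).

\bibitem{CM} A. Constantin, H. McKean, {\em A shallow water equation on the circle}, Comm. Pure Appl. Math. 52 (1999).

\bibitem{Cr} W. Craig, {\em The trace formula for Schr\"odinger operators on the line}, Comm. Math. Phys. 126 (1989).

\bibitem{Du} B. Dubrovin, {\em Periodic problems for the Korteweg--de Vries equation in the class of finite band potentials}, Funct. Anal. Appl. 9 (1975).

\bibitem{Duf} R. Duffin, {\em A minimax theory for overdamped networks}, J. Rational Mech. Anal. 4 (1955).

\bibitem{Fe} E. Ferapontov, {\em Integration of weakly nonlinear hydrodynamic systems in Riemann invariants}, Phys. Lett. A 158 (1991).

\bibitem{Ito} M. Ito, {\em Symmetries and conservation laws of a coupled nonlinear wave equation}, Phys. Lett. A 91 (1982).

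\bibitem{KS} C. Klein, J.-C. Saut, {\em On the Kaup--Broer--Kupershmidt systems}, EMS Surv. Math. Sci.

\bibitem{KM} A. Konyaev, V. Matveev, {\em Lax pairs for BKM hierarchy}, 2025.

\bibitem{KT} A. Konyaev, P. Topalov, {\em Integrable metrics with potentials on the Hardy space and a class of PDEs}, arXiv:2606.13446.

\bibitem{McK} H. McKean, {\em Breakdown of a shallow water equation}, Asian J. Math. 2 (1998).

\bibitem{MT} H. McKean, E. Trubowitz, {\em Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points}, Comm. Pure Appl. Math. 29 (1976).

\bibitem{Mu} D. Mumford, {\em Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{QS} M. Quaschner, W. Steneker, {\em Jet-density of finite-gap solutions for classes of BKM systems}, arXiv:2604.16233.

\bibitem{Sm} A. Smirnov, {\em Real finite-gap regular solutions of the Kaup--Boussinesq equation}, Theoret. and Math. Phys. 66 (1986).

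\end{thebibliography}

\end{document}
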